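# Two solutions and sharp thresholds for a singular, convective, critical $p$-Laplace equation in $\mathbb R^N$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $1<p<N$, $p^*=\frac{Np}{N-p}$, $\gamma>0$ and $\lambda>0$. We study

$$-\Delta_pu=\lambda w(x)f(u,\nabla u)+u^{p^*-1},\quad u>0\ \text{ in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty, \tag{$P_\lambda$}$$

where $f:(0,\infty)\times\mathbb R^N\to(0,\infty)$ is continuous. Put $X=\mathcal D^{1,p}_0(\mathbb R^N)$, $\|u\|=\|\nabla u\|_p$, $\langle x\rangle=1+|x|$, and

$$\sigma=\frac{N-p}{p},\qquad \beta=\frac{N-p}{p-1},\qquad l_*=N+(\gamma-1)\sigma .$$

The Aubin–Talenti bubbles are

$$U(x)=c_0(1+|x|^{p'})^{-\sigma},\qquad U_z(x)=\mu^{-\sigma}U\Big(\frac{x-y}{\mu}\Big),\qquad z=(\mu,y)\in\mathcal H:=(0,\infty)\times\mathbb R^N,$$

with $c_0$ chosen so that $-\Delta_pU=U^{p^*-1}$. We use the following hypotheses.

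- **(W)** $w$ is measurable, not a.e. zero, and $0\le w\le C\langle x\rangle^{-l}$.
- **(F)** For every $M>0$ there is $C_M$ such that $C_M^{-1}s^{-\gamma}\le f(s,\xi)\le C_Ms^{-\gamma}$ whenever $s,|\xi|\le M$.
- **(F$_r$)** $c_1s^{-\gamma}\le f(s,\xi)\le c_2(s^{-\gamma}+|\xi|^{r-1})$ everywhere, where $r>1$ and $c_1,c_2>0$.

Condition (F$_r$) implies (F), and (F) places no restriction on growth in the gradient.

A *solution* is a positive $C^1$ function that vanishes at infinity and satisfies the equation in distributions. Every solution is $C^{1,\alpha}_{\rm loc}$, by (T1) below. Since the right-hand side is nonnegative, a solution in $X$ satisfies the weak formulation for all test functions in $X$, by density.

### Previously known results

Baldelli and Guarnotta [1] obtained **one** solution in $X\cap L^\infty\cap C^{1,\alpha}_{\rm loc}$ for small $\lambda$. They assume (F$_r$) and (W), with $w>0$ bounded away from zero on some ball, and

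$$0<\gamma<1<r<p,\qquad l>N+\gamma\beta .$$

The later work I know of gives optimal decay estimates [2] and an analogue for the Grushin operator [3]. Strong singularities with convection, but without a critical term, are treated in [4]. Two solutions are known for *variational* critical problems: see [5] for singular terms on bounded domains and [6] for concave terms in $\mathbb R^N$ with $p=2$.

I know of no multiplicity result for the convective problem $(P_\lambda)$, even for $p=2$. This account and the references are from memory, since I could not search the literature.

### New results

**Theorem 1 (existence).** Assume (F) and (W) with $l\ge l_*$. Assume also that either $l\ge(\gamma-1)\beta$, which is automatic for $\gamma\le1$, or $w\ge c\langle x\rangle^{-l}$ for some $c>0$.

1. For all small $\lambda$ there is a solution $u_\lambda$ with $\|u_\lambda\|_{W^{1,\infty}}\le C\lambda^{1/(p-1+\gamma)}$. If $l>l_*$, then $u_\lambda\in X$.
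2. If $l>l_*$ and (F$_r$) holds with $r\le p+1$, there is $\Lambda^*\in(0,\infty)$ such that $(P_\lambda)$ has a solution in $X$ for every $\lambda<\Lambda^*$ and no solution in $X$ for $\lambda>\Lambda^*$.

**Theorem 2 (a second solution).** Assume (W) with $l>N+(\gamma-1)_+\beta$, and one of the following:

- **(A)** (F$_r$) holds and $(1-\gamma)\beta<\min\{N,\ p+N(p-r)\}$.
- **(B)** $f(s,\xi)=s^{-\gamma}+|\xi|^{r-1}$ with $1<r\le p$, and $w\in C^1$ is positive with $|\nabla w|\le Cw/\langle x\rangle$.

Then for all small $\lambda$, problem $(P_\lambda)$ has **at least two** solutions in $X\cap W^{1,\infty}\cap C^{1,\alpha}_{\rm loc}$. One is $u_\lambda$. The other, $\hat u_\lambda$, is bounded in $W^{1,\infty}$ uniformly in $\lambda$, and $\|\hat u_\lambda-U_{z_\lambda}\|\to0$ as $\lambda\to0$, with $z_\lambda$ in a fixed compact subset of $\mathcal H$.

**Theorem 3 (sharpness).**

1. Assume (W), with any $l$, and $f\ge c_1s^{-\gamma}$. There is no solution for large $\lambda$. If $|x|^{l_*}w(x)\to\infty$ as $|x|\to\infty$, there is no solution for any $\lambda$. If $\liminf_{|x|\to\infty}|x|^{l_*}w(x)>0$, there is no solution in $X$ for any $\lambda$.
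2. Let $0<\gamma<1<r<p$ and $(1-\gamma)\beta>\min\{N,p+N(p-r)\}$. There are $f,w$ satisfying the hypotheses of [1] for which no $W^{1,\infty}$-bounded sequence of solutions with $\lambda_n\to0$ converges in $X$ to a bubble.

Theorem 1 contains the main theorem of [1]. It removes the restriction $\gamma<1$ and every growth condition in the gradient. It also lowers the decay threshold from $N+\gamma\beta$ to $l_*$, which is optimal by Theorem 3.

Theorem 2 is the main result. Under exactly the hypotheses of [1], it gives two solutions whenever $N\le p^2$, and in all dimensions when $\gamma\ge1-p/\beta$. For the model nonlinearity and weights such as $(1+|x|^2)^{-l/2}$, it gives two solutions for **all** exponents allowed in [1].

Theorem 3(2) shows that the inequality in (A) is optimal for the stated conclusion, apart from the equality case. I do not claim uniqueness when it fails.

### Method

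Convection destroys the variational structure, and for $p\ne2$ the linearization at a bubble is degenerate or singular. We avoid linearization altogether. A truncation and a penalization turn $U$ into an isolated local minimizer, which has degree one. Exact Pohozaev identities then determine the penalty multipliers, and a degree argument makes them vanish.

The vector field in Section 4 is a non-variational version of the Melnikov function of [6]. Controlling multipliers by Pohozaev identities is an idea from the scalar curvature problem [7]. The threshold $\Lambda^*$ follows the scheme of [8].

## 2. Tools

We use three groups of published results.

**(T1) Regularity [9, 10].** If $u\in W^{1,p}(B_2)$ and $-\Delta_pu=h\in L^\infty(B_2)$, then

$$\|u\|_{C^{1,\alpha}(B_1)}\le C\big(\|u\|_{L^p(B_2)}+\|h\|_\infty^{1/(p-1)}\big).$$

If $u\ge0$, then also $\sup_{B_1}u\le C(\inf_{B_1}u+\|h\|_\infty^{1/(p-1)})$. If $u,h\ge0$, the weak Harnack inequality $\inf_{B_1}u\ge c\|u\|_{L^{s_0}(B_1)}$ holds for some $s_0\in(0,1)$. These constants depend only on $N,p$.

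Bounded weak solutions with $|\Delta_pu|\le K(1+|\nabla u|^p)$ have interior gradient Hölder bounds depending only on $N,p,K$ and $\sup|u|$.

**(T2) Bubbles [11, 12].** The function $U$ is extremal for the Sobolev inequality. Every positive solution in $X$ of $-\Delta_pv=v^{p^*-1}$ is some $U_z$.

**(T3) Degree [13].** Bounded continuous $(S_+)$ maps from a separable reflexive space to its dual have a degree, defined as the eventual Brouwer degree of their Galerkin approximations. It has the existence and excision properties, and is invariant under affine homotopies without boundary zeros. If $\Phi\in C^1$ and $\Phi'$ is such a map, then a local minimizer of $\Phi$ that is an isolated critical point has index $1$.

We next record some elementary facts. Let $\mathcal S$ be the set of positive $u\in C^1(\mathbb R^N)$ with $0\le-\Delta_pu\in L^\infty_{\rm loc}$. Let $\pi_M$ be the projection of $\mathbb R^N$ onto $\overline B_M$.

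**Comparison.** If $u,v\in C^1$ vanish at infinity and $-\Delta_pu\le-\Delta_pv$ in $\{u>v\}$, then $u\le v$. To see this, test with $(u-v-t)_+$, $t>0$. The same argument with the $p$-harmonic function $|x-x_0|^{-\beta}$ gives, for $u\in\mathcal S$,

$$u(x)\ge\Big(\frac{\rho}{|x-x_0|}\Big)^\beta\min_{\overline B_\rho(x_0)}u\qquad\text{for }|x-x_0|\ge\rho. \tag{2.1}$$

With the weak Harnack inequality this yields

$$u\ge c\|u\|_{L^{s_0}(B_1)}\langle x\rangle^{-\beta}. \tag{2.2}$$

If $u\in X$ and $\Delta_pu\in L^\infty$, then (T1) shows that $u$ is $C^1$ and globally Lipschitz, so it vanishes at infinity. If also $-\Delta_pu\ge0$ and $u\ne0$, then $u\in\mathcal S$.

Fix $R_0$ with $\int_{B_{R_0}}w>0$, and let $\omega\in X$ solve $-\Delta_p\omega=w1_{B_{R_0}}$. Then $\omega\ge c\langle x\rangle^{-\beta}$.

**A logarithmic estimate.** For $u\in\mathcal S$, test with $\varphi^pu^{1-p}$, where $\varphi$ is a cutoff between $B_R$ and $B_{2R}$. Young's inequality gives

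$$\int_{B_R}\big(u^{1-p}(-\Delta_pu)+|\nabla\log u|^p\big)\le C(N,p)R^{N-p}. \tag{2.3}$$

If moreover $u\le L\langle x\rangle^{-a}$ with $a>\sigma$, summing over dyadic annuli gives

$$u\in X,\qquad\int_{|x|>R}|\nabla u|^p\le CL^pR^{-p(a-\sigma)}. \tag{2.4}$$

**Compactness.** Let $0\le k\in L^\infty\cap L^{(p^*)'}$. The embedding $X\to L^1(k\,dx)$ is compact, by Rellich's theorem on balls and Hölder's inequality outside them. By duality, $\{h:|h|\le k\}$ is relatively compact in $X^*$.

The map $-\Delta_p:X\to X^*$ is a homeomorphism of class $(S_+)$. Hence Schauder's theorem solves $-\Delta_pu=\mathcal N(u)$ whenever $\mathcal N:X\to L^{(p^*)'}$ is continuous and $|\mathcal N(u)|\le k$.

**Barriers.** For $0<a<\beta$ let $\phi_a=(1+|x|^{p'})^{-a/p'}\asymp\langle x\rangle^{-a}$. With $k=a(p-1)+p<N$, direct computation gives

$$-\Delta_p\phi_a=a^{p-1}\frac{N+(N-k)|x|^{p'}}{(1+|x|^{p'})^{1+k/p'}}\asymp\langle x\rangle^{-a(p-1)-p}. \tag{2.5}$$

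In proving Theorems 1 and 2 we may assume $l<N+\gamma\beta$. Otherwise we replace $l$ by a number slightly below $N+\gamma\beta$, for which the hypotheses still hold. In those proofs we set

$$a=\frac{l-p}{p-1+\gamma}\in[\sigma,\beta),\qquad\text{so that}\qquad l-a\gamma=a(p-1)+p\le a(p^*-1). \tag{2.6}$$

If $l>l_*$, then $a>\sigma$ and the last inequality is strict.

**Lemma 1.** If $u\in\mathcal S$ and $-\Delta_pu\le C_0\langle x\rangle^{-l}u^{-\gamma}$, then

$$|\nabla u|\le C\Big(u+\big(\langle x\rangle^{-l}u^{1-\gamma}\big)^{1/p}\Big),\qquad C=C(N,p,\gamma,l,C_0).$$

*Proof.* On $B_4(x_0)$ we have $-\Delta_pu\le Ku^{-\gamma}$ with $K=C\langle x_0\rangle^{-l}$. Let $m(\rho)=\min_{\overline B_\rho(x_0)}u$. Take the largest $\rho\in(0,1]$ with $K\rho^p\le m(\rho)^{p-1+\gamma}$, and put $m=m(\rho)$.

By (2.1), the function $\tilde u=u(x_0+\rho\,\cdot)/m$ satisfies $\tilde u\ge4^{-\beta}$ on $B_4$. Hence $0\le-\Delta_p\tilde u\le4^{\beta\gamma}$ there. Since $\min_{\overline B_1}\tilde u=1$, (T1) gives $\tilde u\le C$ on $B_2$, and then $|\nabla\tilde u(0)|\le C$.

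Thus $m\asymp u(x_0)$ and $|\nabla u(x_0)|\le Cm/\rho$. Either $\rho=1$ or $m/\rho=(Km^{1-\gamma})^{1/p}$, and the claim follows. ∎

## 3. Proofs of Theorems 1 and 3(1)

### Proof of Theorem 1(1)

Let $\kappa=\lambda^{1/(p-1+\gamma)}$ and $\bar u=M\kappa\phi_a$, where $M\ge1$ and $M\kappa\le1$. Schauder's theorem gives $u_n\in X$ with

$$-\Delta_pu_n=1_{B_n}\Big[\lambda wf\big(\min\{\max\{u_n,\tfrac1n\},1\},\pi_1\nabla u_n\big)+\min\{(u_n)_+,\bar u\}^{p^*-1}\Big].$$

On $\{u_n>\bar u\}$, conditions (F), (W) and (2.6) bound the right-hand side by

$$C(M\kappa)^{p-1}\big[M^{-(p-1+\gamma)}+(M\kappa)^{p^*-p}\big]\langle x\rangle^{-a(p-1)-p}.$$

Fix $M$ large and then take $\lambda$ small. By (2.5) this bound is at most $-\Delta_p\bar u$, so $0\le u_n\le\bar u$.

For large $n$ it follows that $-\Delta_pu_n\ge c\kappa^{p-1}w1_{B_{R_0}}$, and hence $u_n\ge c\kappa\omega$. The right-hand sides are therefore locally bounded, uniformly in $n$. By (T1), a subsequence converges in $C^1_{\rm loc}$ to a function $u$ satisfying

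$$-\Delta_pu=\lambda wf(u,\pi_1\nabla u)+u^{p^*-1},\qquad c\kappa\langle x\rangle^{-\beta}\le u\le C\kappa\langle x\rangle^{-a},$$

with constants independent of $\lambda$.

By (2.6), $\tilde u=u/\kappa$ satisfies the hypothesis of Lemma 1 uniformly in $\lambda$. We claim that $\langle x\rangle^{-l}\tilde u^{1-\gamma}\le C$. If $l\ge(\gamma-1)\beta$, this follows from the two-sided bound above. If $w\ge c\langle x\rangle^{-l}$, then $-\Delta_p\tilde u\ge c\langle x\rangle^{-l}\tilde u^{-\gamma}$. Comparison with a small multiple of $\phi_a$ then gives $\tilde u\asymp\langle x\rangle^{-a}$, and the claim follows from $l>a\gamma$.

Lemma 1 now gives $|\nabla u|\le C\kappa$, which is at most $1$ for small $\lambda$. So $u_\lambda:=u$ solves $(P_\lambda)$. If $l>l_*$, then $u\in X$ by (2.4). ∎

### Proof of Theorem 3(1)

Let $\theta=p/l_*=(p^*-p)/(p^*-1+\gamma)\in(0,1)$. Since $A+B\ge A^\theta B^{1-\theta}$, any solution satisfies

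$$u^{1-p}(-\Delta_pu)\ge\lambda c_1wu^{-(p-1+\gamma)}+u^{p^*-p}\ge(\lambda c_1w)^\theta .$$

By (2.3), $\lambda^\theta\int_{B_R}w^\theta\le CR^{N-p}$ for all $R$. Taking $R=R_0$ proves the first assertion, and letting $R\to\infty$ proves the second.

Now suppose $w\ge c|x|^{-l_*}$ for large $|x|$. By (2.3), for large $R$ the mean of $u^{-(p-1+\gamma)}$ over $B_{2R}\setminus B_R$ is at most $CR^{l_*-p}=CR^{\sigma(p-1+\gamma)}$. By Jensen's inequality, the mean of $u^{p^*}$ there is at least $cR^{-N}$. Thus $u\notin L^{p^*}$. ∎

### Proof of Theorem 1(2)

The set of $\lambda$ admitting a solution in $X$ is nonempty and bounded, by the two results just proved. It suffices to show that if $\bar u\in X$ solves $(P_{\lambda'})$, then every $\lambda\in(0,\lambda')$ belongs to this set.

Put $Tu=\min\{u_+,\bar u\}$, which is continuous on $X$, and $M_n=n+\max_{\overline B_n}|\nabla\bar u|$. Schauder's theorem gives $u_n\in X$ with

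$$-\Delta_pu_n=1_{B_n}\big[\lambda wf(\max\{Tu_n,\bar u/n\},\pi_{M_n}\nabla Tu_n)+(Tu_n)^{p^*-1}\big].$$

On $\{u_n>\bar u\}$ the right-hand side is at most $-\Delta_p\bar u$. For $n\ge R_0$ it is everywhere at least $\lambda c_1\|\bar u\|_\infty^{-\gamma}w1_{B_{R_0}}$. Hence $c\,\omega\le u_n\le\bar u$.

On each ball we therefore have $|\Delta_pu_n|\le C(1+|\nabla u_n|^p)$. By (T1), a subsequence converges in $C^1_{\rm loc}$ to a solution $u\le\bar u$ of $(P_\lambda)$.

Testing $-\Delta_pu\ge0$ with $\varphi^p(\bar u-u)$, where $\varphi$ is the cutoff used in (2.3), gives

$$\|\varphi\nabla u\|_p\le\|\bar u\|+p\|\bar u\|_{p^*}\|\nabla\varphi\|_N\le C$$

uniformly in $R$. Thus $u\in X$. ∎

## 4. A finite-dimensional vector field

In this section we assume (F), (W) and $l>N+(\gamma-1)_+\beta$. For $z=(\mu,y)\in\mathcal H$, the substitution $u=\mu^{-\sigma}v((\cdot-y)/\mu)$ is an isometry of $X$. It turns the equation into

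$$-\Delta_pv=v^{p^*-1}+\lambda f_z(x,v,\nabla v),\qquad f_z(x,s,\xi)=\mu^{N-\sigma}w(y+\mu x)f(\mu^{-\sigma}s,\mu^{-N/p}\xi). \tag{4.1}$$

Let $Z_0v=-\sigma v-x\cdot\nabla v$, let $Z_jv=-\partial_jv$ for $1\le j\le N$, and write $Z=(Z_0,\dots,Z_N)$. Define $V=(V_0,\dots,V_N)$ by

$$V(z)=\int f_z(x,U,\nabla U)\,ZU\,dx=\mu\int wf(U_z,\nabla U_z)\,\nabla_zU_z\,dx. \tag{4.2}$$

We will use the explicit formulas

$$Z_0U=\beta U\Big(\frac1p-\frac1{1+|x|^{p'}}\Big),\qquad|\nabla U|=c|x|^{1/(p-1)}U^{p^*/p}\le \frac{CU}{\langle x\rangle}. \tag{4.3}$$

In particular, $Z_0U$ is negative for $|x|<t_0:=(p-1)^{1/p'}$ and positive for $|x|>t_0$.

**Lemma 2 (Pohozaev identities).** Let $0<v\in X\cap C^1$ solve $-\Delta_pv=tv^{p^*-1}+k$, where $t\in\mathbb R$, $k\in L^\infty_{\rm loc}$ and $k(v+\langle x\rangle|\nabla v|)\in L^1$. Then $\int k\,Zv=0$.

*Proof.* Put $h=-\Delta_pv$. By convexity, $v$ minimizes $\psi\mapsto\int(\frac1p|\nabla\psi|^p-h\psi)$ on each ball, given its boundary values. For a smooth compactly supported field $\Theta$, differentiate this functional along $v(x+s\Theta(x))$ at $s=0$, changing variables in the gradient term. This gives

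$$\int\Big(|\nabla v|^{p-2}(D\Theta\,\nabla v)\cdot\nabla v-\frac{|\nabla v|^p}{p}\operatorname{div}\Theta\Big)=-\frac t{p^*}\int v^{p^*}\operatorname{div}\Theta+\int k\,\Theta\cdot\nabla v .$$

Let $\varphi\in C_c^\infty$ equal $1$ near $0$. Taking $\Theta=\varphi(x/R)e_j$ and letting $R\to\infty$ gives $\int k\,\partial_jv=0$. Taking $\Theta=\varphi(x/R)x$ gives

$$-\sigma\|v\|^p=-\sigma t\int v^{p^*}+\int k\,x\cdot\nabla v .$$

Testing the equation with $\varphi(x/R)v$ gives $\|v\|^p=t\int v^{p^*}+\int kv$. The last two identities yield $\int kZ_0v=0$. ∎

**Lemma 3.** Let $z_n\to z$ in $\mathcal H$ and $0\le\varepsilon_n\to0$. Let $v_n\in\mathcal S$ be bounded in $W^{1,\infty}$, with $v_n\to U$ in $C^1_{\rm loc}$. Put $k_n=f_{z_n}(x,\max\{v_n,\varepsilon_n\},\nabla v_n)$. Then $k_n(v_n+\langle x\rangle|\nabla v_n|)\in L^1$ and

$$\int k_nZv_n\to V(z).$$

In particular, $V$ is well defined and continuous.

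*Proof.* By (2.2), $c\langle x\rangle^{-\beta}\le v_n\le C$. Hence $k_nv_n\le C\langle x\rangle^{-l+(\gamma-1)_+\beta}$. By (2.3) and Hölder's inequality, for $R\ge1$,

$$\int_{B_{2R}\setminus B_R}k_nv_n\big(1+\langle x\rangle|\nabla\log v_n|\big)\le CR^{N-l+(\gamma-1)_+\beta}.$$

The exponent is negative, so the tails are uniformly small. On each ball, $w(y_n+\mu_n\cdot)\to w(y+\mu\,\cdot)$ in $L^1$, and all other factors converge uniformly. ∎

**Lemma 4.** Assume (A) or (B). There are $\delta\in(0,\frac14)$ and $R>1$ such that

$$V_0(z)>0\ \text{ if }\mu=\delta\langle y\rangle,\qquad\quad z\cdot V(z)<0\ \text{ if }\mu\ge\delta\langle y\rangle\text{ and }|z|=R. \tag{4.4}$$

*Proof.* For the first inequality write $Y=\langle y\rangle$ and $\mu=\delta Y$. Constants are independent of $y$ and of small $\delta$.

*First inequality under (A).* Put $\nu=(1-\gamma)\beta$ and $d=p+N(p-r)$. There is $\theta\in(0,\frac12)$ such that $E_y=B_{R_0}\setminus B_{\theta Y}(y)$ satisfies $\int_{E_y}w\ge c>0$ for all $y$. Indeed, $w$ is bounded, and the two balls can meet only if $Y\le2(R_0+1)$.

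On $E_y$ we have $|x-y|\asymp Y$. For small $\delta$, (4.3) gives there

$$U_z\asymp\delta^{\beta/p}Y^{-\sigma},\qquad|\nabla U_z|\le CU_z,\qquad\mu\partial_\mu U_z\ge cU_z .$$

Thus $E_y$ contributes at least $c\,\delta^{\nu/p}Y^{-\sigma(1-\gamma)}$ to the second expression for $V_0$ in (4.2).

The integrand is negative only on $B_{t_0\mu}(y)$. There $w\le CY^{-l}$, $U_z\asymp\mu^{-\sigma}$ and $|\nabla U_z|\le C\mu^{-N/p}$. So the negative contribution has size at most

$$CY^{-l}\big(\mu^{N-\sigma(1-\gamma)}+\mu^{d/p}\big).$$

Using $l>N$, $d/p\le N-\sigma$ and $\sigma(1-\gamma)+\nu/p=\nu$, we obtain

$$V_0(z)\ge\delta^{\nu/p}Y^{-\sigma(1-\gamma)}\big(c-C\delta^{N-\nu}-C\delta^{(d-\nu)/p}\big).$$

By (A), this is positive for small $\delta$.

*First inequality under (B).* Here $V_0(z)$ is a combination, with positive coefficients, of the two integrals

$$\int w(y+\mu x)\,k\,Z_0U\,dx,\qquad k\in\{U^{-\gamma},\,|\nabla U|^{r-1}\}.$$

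By (4.3) and $r\le p$, each quotient $k/U^{p^*-1}$ is strictly increasing in $|x|$. Let $c_k$ be its value at $|x|=t_0$. Scale invariance gives $\int U^{p^*-1}Z_0U=0$, so

$$\int kZ_0U=\int(k-c_kU^{p^*-1})Z_0U\in(0,\infty].$$

Choose $L>t_0$ such that $\int_{B_L}kZ_0U>0$ for both $k$. The bound on $\nabla\log w$ implies that $w(y+\mu x)/w(y)\to1$ as $\delta\to0$, uniformly for $x\in B_L$ and $y\in\mathbb R^N$. Outside $B_L$ the integrands are positive. Hence $V_0(z)>0$ for small $\delta$.

*Second inequality.* Fix $\delta$ as above; constants may now depend on it. If $\mu\ge\delta\langle y\rangle$ and $|z|=R\ge1$, then $\mu\asymp R$, and

$$U_z\asymp R^{-\sigma}(1+|x|/R)^{-\beta},\qquad|\nabla U_z|\le \frac{CU_z}{R+|x|}.$$

By homogeneity, $z\cdot\nabla_zU_z=-\sigma U_z-x\cdot\nabla U_z$. Therefore (F) gives

$$\mu^{-1}R^{\sigma(1-\gamma)}\,z\cdot V(z)\le-c\int_{B_R}w+C\int\langle x\rangle^{-l+(\gamma-1)_+\beta}\frac{|x|}{R+|x|}\,dx .$$

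The last integral tends to $0$ as $R\to\infty$, by dominated convergence. ∎

## 5. Proof of Theorem 2

Take $\delta,R$ from Lemma 4 and set

$$D=\{z:\mu>\delta\langle y\rangle,\ |z|<R\},\qquad z_*=(R/2,0)\in D.$$

The set $\overline D$ is compact in $\mathcal H$. On $\partial D$, the field $z_*-z$ satisfies the same two strict inequalities (4.4) as $V$. Fix $\eta>0$ so small that, on $\partial D$, these inequalities hold for every vector within distance $\eta$ of $V(z)$.

### Step 1. A truncated and penalized problem

Since $l>l_*$, (2.6) provides $b\in(\sigma,a)$ with $b(p^*-1)=a(p-1)+p$. Fix $\Psi=C\langle x\rangle^{-b}$ with $\Psi\ge2U$. Then $\Psi\in L^{p^*}$. Put

$$q(x,s)=\min\{s_+,\Psi(x)\}^{p^*-1},\qquad Q(x,s)=\int_0^sq(x,t)\,dt .$$

The functions $Z_jU$ are linearly independent. We can therefore choose $g=(g_0,\dots,g_N)\in C_c^\infty$ with

$$\int g_iU^{p^*-1}Z_jU=\delta_{ij}. \tag{5.1}$$

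Let $E=\|U\|^p=\int U^{p^*}$, and define on $X$

$$m(v)=\frac{p^*}E\int Q(x,v)-1,\qquad G(v)=\int g\,\big(Q(x,v)-Q(x,U)\big),$$

$$\Phi(v)=\frac1p\|v\|^p-\frac E{p^*}\Big(m(v)-\frac12m(v)^2\Big)+\frac12|G(v)|^2 .$$

Then $m(U)=0$, $G(U)=0$, $\Phi\in C^1(X)$, and

$$\Phi'(v)=-\Delta_pv-\big(1-m(v)-G(v)\cdot g\big)q(x,v).$$

With $M=1+\|U\|_\infty+\|\nabla U\|_\infty$ and $0<\varepsilon<1$, put

$$f_z^\varepsilon(x,s,\xi)=f_z\big(x,\min\{\max\{s,\varepsilon\},M\},\pi_M\xi\big).$$

For $\tau\in\mathbb R$, $z\in\overline D$ and $\lambda\ge0$, consider the equation in $X$

$$-\Delta_pv=\big(1+\tau-m(v)-G(v)\cdot g\big)q(x,v)+\lambda f^\varepsilon_z(x,v,\nabla v). \tag{5.2}$$

We seek a solution with $m(v)=\tau$ and $G(v)=0$.

For fixed $\varepsilon$ and $\lambda$, the right-hand side is continuous in $(v,\tau,z)$ with values in $L^{(p^*)'}$. This follows from dominated convergence and the continuity of translations and dilations in that space. On bounded sets it is dominated by $C_\varepsilon(\Psi^{p^*-1}+\langle x\rangle^{-l})$, so it is a compact map into $X^*$. In particular, $\Phi'$ is of class $(S_+)$.

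### Step 2. Uniform estimates

For positive constants $c,L,C$, let $\mathcal K$ be the set of $v\in\mathcal S$ such that

$$c\langle x\rangle^{-\beta}\le v\le\min\{L\phi_a,\Psi,M\},\qquad|\nabla v|\le M,\qquad-\Delta_pv\le C\langle x\rangle^{-l}v^{-\gamma}.$$

By (T1) and (2.4), $\mathcal K$ is compact in $X\cap C^1_{\rm loc}$.

**Claim.** There are $c,L,C$ and $\rho>0$ such that every solution of (5.2) with

$$\|v-U\|\le\rho,\quad|\tau|\le\rho,\quad0\le\lambda\le\rho,\quad0<\varepsilon\le\rho,\quad z\in\overline D \tag{5.3}$$

satisfies

$$v\in\mathcal K,\qquad|G(v)-\lambda V(z)|\le\eta\lambda. \tag{5.4}$$

*Proof.* Consider any sequence of solutions with $v_n\to U$ in $X$, $\tau_n,\lambda_n,\varepsilon_n\to0$ and $z_n\to z\in\overline D$. It suffices to prove (5.4) for large $n$, with $c,L,C$ independent of the sequence.

The coefficient of $q$ in (5.2) eventually lies in $[\frac12,2]$. Each right-hand side is then bounded and nonnegative, so $v_n\in\mathcal S$ and $v_n$ vanishes at infinity. By (2.2), $v_n\ge c\langle x\rangle^{-\beta}$ for large $n$.

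Let $L\ge1$. On $\{v_n>L\phi_a\}$ we have $\min\{v_n,M\}\ge\phi_a$, so the right-hand side is at most

$$2\Psi^{p^*-1}+C\langle x\rangle^{-l}\phi_a^{-\gamma}\le C\langle x\rangle^{-a(p-1)-p},$$

with $C$ independent of $L$. By (2.5) and comparison, $v_n\le L\phi_a$ for a fixed large $L$. Then (2.6) gives $-\Delta_pv_n\le C\langle x\rangle^{-l}v_n^{-\gamma}$, and (T1) gives $v_n\to U$ in $C^1_{\rm loc}$. Lemma 1 yields

$$|\nabla v_n|\le C\langle x\rangle^{-a}+C\langle x\rangle^{-(l-(\gamma-1)_+\beta)/p}.$$

Since $a>b$, the inequalities $v_n\le\min\{\Psi,M\}$ and $|\nabla v_n|\le M$ hold outside a fixed ball. Inside that ball they hold for large $n$, by $C^1$ convergence. Thus $v_n\in\mathcal K$.

Consequently $q(x,v_n)=v_n^{p^*-1}$, and $f^{\varepsilon_n}_{z_n}(x,v_n,\nabla v_n)$ is the function $k_n$ of Lemma 3. Lemma 2 gives

$$\sum_{i=0}^NG_i(v_n)\int g_iv_n^{p^*-1}Z_jv_n=\lambda_n\int k_nZ_jv_n,\qquad j=0,\dots,N .$$

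By (5.1), the matrix on the left tends to the identity. By Lemma 3, $G(v_n)=\lambda_n(V(z_n)+o(1))$. This proves the claim. ∎

### Step 3. The case $\lambda=0$

We show that, after decreasing $\rho$, every solution of (5.2)–(5.3) with $\lambda=0$ satisfies

$$\tau\,(m(v)-\tau)>0\ \text{ if }\tau\ne0,\qquad\quad v=U\ \text{ if }\tau=0. \tag{5.5}$$

By (5.4), $G(v)=0$ and $-\Delta_pv=(1+\tau-m(v))v^{p^*-1}$. By (T2), $v=tU_\zeta$ for some $\zeta\in\mathcal H$, where $t^{p-p^*}=1+\tau-m(v)$. In particular, $t$ is close to $1$ when $\rho$ is small. Since $v\le\Psi$, we have $m(v)=t^{p^*}-1$. Hence

$$\tau=\vartheta(t):=t^{p-p^*}+t^{p^*}-2,\qquad m(v)-\tau=1-t^{p-p^*}.$$

As $\vartheta(1)=0$ and $\vartheta'(1)=p>0$, both quantities have the sign of $t-1$. This proves the first part of (5.5).

If $\tau=0$, then $t=1$ and $v=U_\zeta$. The map $\zeta\mapsto U_\zeta$ is continuous and injective, and $U_\zeta\rightharpoonup0$ as $\zeta$ leaves the compact subsets of $\mathcal H$. So $\zeta$ is close to $(1,0)$ when $\rho$ is small. Moreover,

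$$0=G(v)=\frac1{p^*}\int g\,(U_\zeta^{p^*}-U^{p^*}).$$

The last expression is a $C^1$ function of $\zeta$ whose Jacobian at $(1,0)$ is the identity, by (5.1). Hence $\zeta=(1,0)$, which proves (5.5).

Fix this $\rho$ and let $\mathcal B=\{v:\|v-U\|<\rho\}$. By (5.5), $U$ is the only critical point of $\Phi$ in $\overline{\mathcal B}$.

It is also a local minimizer. For $v$ near $U$, define $t$ near $1$ by $t^{p^*}=1+m(v)$. Since $Q(x,s)\le|s|^{p^*}/p^*$, we have $\|v\|_{p^*}\ge t\|U\|_{p^*}$. Extremality of $U$ then gives $\|v\|^p\ge t^pE$. Therefore

$$\Phi(v)\ge E\,j(t),\qquad j(t)=\frac{t^p}p-\frac{t^{p^*}-1}{p^*}+\frac{(t^{p^*}-1)^2}{2p^*}.$$

Since $j'(t)=t^{p^*-1}\vartheta(t)$, we get $\Phi(v)\ge Ej(1)=\Phi(U)$. By (T3),

$$\deg(\Phi',\mathcal B,0)=1. \tag{5.6}$$

### Step 4. The degree argument

There are $0<\lambda_0\le\tau_0\le\rho$, independent of $\varepsilon$ and $z$, such that every solution of (5.2)–(5.3) with $|\tau|\le\tau_0$ and $0\le\lambda\le\lambda_0$ satisfies

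$$v\notin\partial\mathcal B,\qquad\quad\tau\,(m(v)-\tau)>0\ \text{ if }|\tau|=\tau_0. \tag{5.7}$$

Indeed, by compactness of $\mathcal K$, any sequence of solutions with $\lambda_n\to0$ has a subsequence converging in $X\cap C^1_{\rm loc}$. The lower bound in $\mathcal K$ makes the last term of (5.2) tend to zero locally uniformly, so the limit solves (5.2) with $\lambda=0$. The second part of (5.5) therefore gives $\tau_0$ such that $v\notin\partial\mathcal B$ whenever $|\tau|,\lambda\le\tau_0$. With $\tau_0$ fixed, the first part of (5.5) gives $\lambda_0$.

Fix $\lambda\in(0,\lambda_0]$ and $\varepsilon\in(0,\rho]$. Let $\mathcal O=\mathcal B\times(-\tau_0,\tau_0)\times D$ and

$$\mathcal A(v,\tau,z)=\Phi'(v)-\tau q(x,v)-\lambda f_z^\varepsilon(x,v,\nabla v),$$

so that $\mathcal A=0$ is equation (5.2). Consider three maps from $\overline{\mathcal O}$ to $X^*\times\mathbb R\times\mathbb R^{N+1}$:

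$$F_1=(\mathcal A,\ m(v)-\tau,\ G(v)),\qquad F_2=(\mathcal A,\ \tau,\ z_*-z),\qquad F_3=(\Phi'(v),\ \tau,\ z_*-z).$$

Each is a compact continuous perturbation of $(-\Delta_pv,0,0)$, and so is of class $(S_+)$.

At a zero of a convex combination of $F_1$ and $F_2$, equation (5.2) holds. By (5.7), $v\notin\partial\mathcal B$ and $|\tau|\ne\tau_0$. If $z\in\partial D$, then by (5.4) and the choice of $\eta$, the vectors $G(v)$ and $z_*-z$ satisfy the same strict linear inequality from (4.4). No convex combination of them can vanish. Thus this homotopy has no zero on $\partial\mathcal O$.

At a zero of a convex combination of $F_2$ and $F_3$, we have $\tau=0$ and $z=z_*$, and $v$ solves (5.2) with a parameter in $[0,\lambda]$. Again $v\notin\partial\mathcal B$, by (5.7).

The product formula for the Galerkin approximations and (5.6) now give

$$\deg(F_1,\mathcal O,0)=\deg(F_3,\mathcal O,0)=(-1)^{N+1}\ne0 .$$

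So $F_1$ has a zero $(v_\varepsilon,\tau_\varepsilon,z_\varepsilon)$. Since $v_\varepsilon\in\mathcal K$,

$$-\Delta_pv_\varepsilon=v_\varepsilon^{p^*-1}+\lambda f_{z_\varepsilon}(x,\max\{v_\varepsilon,\varepsilon\},\nabla v_\varepsilon).$$

### Step 5. Conclusion

Let $\varepsilon\to0$ along a subsequence. Compactness of $\mathcal K\times\overline D$ gives $v_\lambda\in\mathcal K\cap\overline{\mathcal B}$ and $z_\lambda=(\mu_\lambda,y_\lambda)\in\overline D$ solving (4.1), with $G(v_\lambda)=0$ and $|m(v_\lambda)|\le\tau_0$. Hence

$$\hat u_\lambda=\mu_\lambda^{-\sigma}v_\lambda\big((\cdot-y_\lambda)/\mu_\lambda\big)\in X$$

solves $(P_\lambda)$ and is bounded in $W^{1,\infty}$ uniformly in $\lambda$.

Any limit point $v$ of $v_\lambda$ as $\lambda\to0$ solves (5.2) with $\lambda=0$ and $\tau=m(v)$. By (5.5), $\tau=0$ and $v=U$. Thus $\|\hat u_\lambda-U_{z_\lambda}\|\to0$.

Finally, Theorem 1(1) applies and gives a solution $u_\lambda\in X$ with $\|u_\lambda\|_\infty\to0$. Since $v_\lambda\in\mathcal K$ and $z_\lambda\in\overline D$, we have $\|\hat u_\lambda\|_\infty\ge c>0$. The two solutions are therefore distinct for small $\lambda$. ∎

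**Remark (decay).** If the original exponent satisfies $l>N+\gamma\beta$, both solutions have the optimal decay of the type studied in [2]:

$$u\asymp\langle x\rangle^{-\beta},\qquad|\nabla u|\le C\langle x\rangle^{-\beta-1}.$$

Indeed, we may take $a$ in (2.6) so close to $\beta$ that $a(p^*-1)>N$. The bounds $c\langle x\rangle^{-\beta}\le u\le C\langle x\rangle^{-a}$ then give $-\Delta_pu\le C\langle x\rangle^{-k}$ for some $k>N$. The decaying radial solution of $-\Delta_pP=C\langle x\rangle^{-k}$ is $O(|x|^{-\beta})$ by direct integration, and $u\le P$ by comparison. The gradient bound follows from (T1), rescaled to $B_{|x|/2}(x)$.

## 6. Proof of Theorem 3(2)

Suppose that solutions $u_n$ with $\lambda_n\to0$ are bounded in $W^{1,\infty}$ and converge to $U_z$ in $X$. Rescale them as in (4.1). By (2.2) and (T1), the rescaled functions converge to $U$ in $C^1_{\rm loc}$. Lemmas 2 and 3 then give $V(z)=0$. It therefore suffices to find admissible $f,w$ for which $V$ has no zero.

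Take $w=(1+|x|^2)^{-l/2}$ with $l>N+\gamma\beta$. By (4.3),

$$|\nabla U_z|\,U_z^{-p^*/p}=c\,(|x-y|/\mu)^{1/(p-1)}.$$

So we can choose a continuous $\chi:[0,\infty)\to[0,1]$, independent of $z$, such that $\chi(|\nabla U_z|U_z^{-p^*/p})$ equals $1$ on $B_{t_0\mu/2}(y)$ and vanishes outside $B_{t_0\mu}(y)$. For $K>0$ set

$$f(s,\xi)=s^{-\gamma}+K\chi\big(|\xi|s^{-p^*/p}\big)\big(s^{-\gamma}+|\xi|^{r-1}\big).$$

These $f,w$ satisfy the hypotheses of [1].

*The case $y\ne0$.* For some positive function $k$ depending on $\mu$,

$$\sum_{j=1}^Ny_jV_j(z)=\int w(y+x)\,k(|x|)\,x\cdot y\,dx .$$

Pairing $x$ with $-x$ shows that this is negative, because $w$ is strictly radially decreasing.

*The case $y=0$.* By (4.3), $V_0(z)\le CI-cKJ$, with $c,C$ independent of $K$ and $\mu$, where

$$I=\int wU_z^{1-\gamma},\qquad J=\int_{B_{t_0\mu/2}}w\big(U_z^{1-\gamma}+|\nabla U_z|^{r-1}U_z\big).$$

For $\mu\ge1$ we have $I\le C\mu^{-\sigma(1-\gamma)}\le CJ$. For $\mu\le1$, with $\nu=(1-\gamma)\beta$ and $d=p+N(p-r)$ as before,

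$$J\ge c\big(\mu^{\nu/p+N-\nu}+\mu^{d/p}\big),\qquad I\le C\mu^{\nu/p}\int w(x)(\mu+|x|)^{-\nu}dx .$$

If $\nu>N$, then $I\le C\mu^{\nu/p+N-\nu}$. Otherwise $d<\nu\le N$, and $I\le C\mu^{\nu/p}(1+|\log\mu|)\le C\mu^{d/p}$.

Thus $I\le CJ$ for every $\mu>0$. For large $K$ we get $V_0(\mu,0)<0$ for all $\mu$, so $V$ has no zero in $\mathcal H$. ∎
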